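\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[nocompress]{cite}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Pf}{\mathrm{Pf}\,}

\begin{document}

\title{\textbf{Constant curvature black holes of arbitrary topology: angular momentum and energy}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the angular momentum of all spacetimes of nonzero constant curvature in dimension $D\geq 4$. It vanishes on every closed axisymmetric spacelike surface of codimension two, whatever the topology, the identifications and the interior. This includes the vacuum part of the charge in odd dimensions, which is the part that carries the spin of the BTZ black hole, and it holds in every covariant metric theory of gravity. We also classify the stationary locally anti-de Sitter (AdS) ends with closed sections in $D\geq4$. They are the ends of the massless topological black holes, twisted by a closed one-form, and their only charge is a Casimir energy fixed by the volume of the section. For the black holes of Ba\~nados, all charges vanish on a closed section, including the vacuum energy.
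\end{abstract}

\section{Introduction}

The Ba\~nados-Teitelboim-Zanelli (BTZ) black hole \cite{BTZ,BHTZ} shows that a spacetime can have mass and spin without any local deviation from AdS space. Both quantities are stored in its holonomy.

Identifications of AdS space also give black holes in $D\geq 4$ \cite{ABHP,Banados,BGM}. These are known as constant curvature black holes (CCBHs). Studies of the causal structure of quotients by a single isometry found no counterpart of the rotating BTZ solution \cite{HP,FMRS}. Linearized charges can be written in terms of the linearized curvature when $D\geq4$ \cite{AT}, but this compares a solution only with nearby ones, and a CCBH has no obvious background.

Guilleminot, Olea and Petrov \cite{GOP} therefore used background-independent charges (see also \cite{GOP2}). These split as $Q=q+q_{(0)}$, and the first term is proportional to the Weyl tensor. It vanishes for constant curvature, from which they concluded that CCBHs have zero mass and angular momentum. The second term is present in odd dimensions and is not removed by that argument. They evaluated its time-time component for the family of Ref.~\cite{Banados}, and found a nonzero density.

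This leaves open whether a locally AdS space can spin in $D\geq4$. Indeed, $q$ vanishes for the BTZ black hole too, and all of its mass and spin come from $q_{(0)}$. The same might happen in higher dimensions for another topology or a larger group of identifications.

In this paper, we prove that no such spacetime has angular momentum. The result holds at finite distance, for either sign of the cosmological constant, and needs the curvature to be known only on the surface of integration. We then find all stationary locally AdS ends with closed sections and their energies. Finally, we show that the vacuum density of Ref.~\cite{GOP} gives zero total charge.

\section{Constant curvature spacetimes in (A)dS gravity}

Let $(M,g)$ be an oriented and time-oriented spacetime of dimension $D$. We set the curvature radius $\ell$ to one, except in some final formulas, and take $\sigma=-1$ for AdS and $\sigma=+1$ for de Sitter (dS). Constant curvature means that
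\begin{equation}
F^{\mu\nu}_{\alpha\beta}=R^{\mu\nu}_{\alpha\beta}-\sigma\,\delta^{[\mu\nu]}_{[\alpha\beta]}
\end{equation}
vanishes.

\subsection{Axisymmetric surfaces and their holonomy}\label{sec:hol}

Let $\Sigma$ be a closed, connected, oriented spacelike surface of codimension two. Suppose that a circle acts isometrically on a neighborhood of $\Sigma$ and maps $\Sigma$ to itself. Call its generator $\xi$, with period $2\pi$. We refer to such a $\Sigma$ as axisymmetric. It need not bound a regular region, and $\xi$ need not extend to the rest of $M$. Averaging over the circle gives an invariant unit timelike normal $u$, and hence an invariant unit spacelike normal $m$ orthogonal to it.

Our only assumption on the curvature is
\begin{equation}
F^{\mu\nu}_{\alpha\beta}\,v^\alpha w^\beta=0\qquad\text{for all $v,w$ tangent to $\Sigma$.}\label{flat}
\end{equation}
Consider the bundle $\cV=TM|_\Sigma\oplus\mathbb{R}X$, where $X$ is orthogonal to $TM$ and $\la X,X\ra=\sigma$. Its metric has two negative directions for AdS and one for dS. The (A)dS connection
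\begin{equation}
\cD_vX=v,\qquad \cD_vw=\nabla_vw-\sigma g(v,w)X
\end{equation}
preserves this metric and has curvature $F$. By Eq.~(\ref{flat}), it is flat on $\Sigma$.

The circle acts on $\cV$, preserving $X$ and $\cD$. The operator $\Xi=\cD_\xi-\mathcal{L}_\xi$ is an antisymmetric endomorphism of $\cV$, with
\begin{equation}
\Xi X=\xi,\qquad \Xi w=\nabla_w\xi-\sigma g(\xi,w)X .
\end{equation}
Flatness gives $[\cD_v,\cD_\xi]=\cD_{[v,\xi]}$, and invariance gives $[\cD_v,\mathcal{L}_\xi]=\cD_{[v,\xi]}$. Therefore,
\begin{equation}
\cD\,\Xi=0 .
\end{equation}
In a local parallel frame $\Xi$ is a constant matrix, and the holonomy along an orbit is $\exp(\pm2\pi\Xi)$. Every invariant section $s$ of $\cV$ satisfies
\begin{equation}
\cD_\xi s=\Xi s .\label{inv}
\end{equation}

\subsection{Locally AdS ends}

By a locally AdS end we mean a neighborhood of a smooth conformal boundary in a spacetime of constant negative curvature. We use the following result of Skenderis and Solodukhin \cite{SS}. For $D\geq4$, the boundary metric $h$ of such an end is conformally flat, and in Fefferman-Graham gauge
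\begin{equation}
ds^2=\frac{1}{z^2}\left[dz^2+\left(h_{ij}-z^2P_{ij}+\frac{z^4}{4}P_{ik}P^k_j\right)dx^idx^j\right],\label{FG}
\end{equation}
where $P_{ij}$ is the Schouten tensor of $h$. Conversely, Eq.~(\ref{FG}) has constant curvature for every conformally flat $h$.

The renormalized stress tensor $T_{ij}$ \cite{BK,EJM,dHSS} of the end is thus a local functional of $h$, which we call the vacuum stress tensor. It vanishes in even $D$, because Eq.~(\ref{FG}) has no odd powers of $z$. The charge of a Killing vector $\xi$ of $h$ is the flux of the conserved current $T^i_j\xi^j$ through a closed section of the boundary.

\section{Background-independent angular momentum}

The angular momentum of an axisymmetric surface is the Komar integral
\begin{equation}
J=\frac{1}{8\pi G}\oint_\Sigma u^\mu m^\nu\nabla_\mu\xi_\nu\,dA .\label{J}
\end{equation}
Appendix \ref{app} shows that the other usual definitions reduce to it. The purpose of this section is to prove the following statement.

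\medskip\noindent\textbf{Theorem 1.} \emph{If $D\geq4$ and Eq.~(\ref{flat}) holds on an axisymmetric surface $\Sigma$, then $J=0$.}

\subsection{Descent equations}

We complete the integrand of Eq.~(\ref{J}) with forms of lower degree, as is usual in equivariant localization \cite{BV,AB}. For applications of this method to gravitational actions and fluxes, see Ref.~\cite{BGS}.

Let $n=\lfloor D/2\rfloor$ and let $\epsilon$ be the volume element of $\cV$. For $1\leq k\leq n$ and $p=D-2k$, define the invariant $p$-form on $\Sigma$
\begin{equation}
\Psi_k=\frac{1}{2^kk!\,p!}\,\epsilon_{AB_1\cdots B_pC_1\cdots C_{2k}}X^A\,\cD X^{B_1}\cdots\cD X^{B_p}\,\Xi^{C_1C_2}\cdots\Xi^{C_{2k-1}C_{2k}} .
\end{equation}
We abbreviate the contraction as $\epsilon(X,\cD X^p,\Xi^k)$. Up to a sign fixed by orientations, $\oint\Psi_1=8\pi GJ$.

Split $\Xi$ as
\begin{equation}
\Xi^{AB}=\Xi_T^{AB}+\sigma\left(\xi^AX^B-X^A\xi^B\right),
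\end{equation}
where $\Xi_T$ lies in $TM$. A nonzero contraction with $\epsilon$ must contain $X$ exactly once. Since $\cD^2X=0$ and $\cD\Xi=0$, we obtain
\begin{eqnarray}
d\,\epsilon(X,\cD X^p,\Xi^k)&=&\epsilon(\cD X^{p+1},\Xi^k)=-2\sigma k\,\epsilon(X,\xi,\cD X^{p+1},\Xi^{k-1})\notag\\
&=&-\frac{2\sigma k}{p+2}\;i_\xi\,\epsilon(X,\cD X^{p+2},\Xi^{k-1}) .
\end{eqnarray}
That is, $d\Psi_k=-\sigma(p+1)\,i_\xi\Psi_{k-1}$. The rescaled forms $\Phi_k=(-\sigma)^k(p-1)!!\,\Psi_k$, with $(-1)!!=0!!=1$, then obey
\begin{equation}
d\Phi_1=0,\qquad d\Phi_k=i_\xi\Phi_{k-1}\quad(2\leq k\leq n).\label{descent}
\end{equation}
The first equation holds because $\Phi_1$ has top degree.

For $D=2n$, the last form $\Phi_n$ is a function, so $i_\xi\Phi_n=0$. For $D=2n+1$, the same splitting gives
\begin{equation}
2^{n+1}(n+1)!\,\Pf\Xi=\epsilon(\Xi^{n+1})=-2\sigma(n+1)\,\epsilon(X,\xi,\Xi^n),
\end{equation}
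and therefore
\begin{equation}
i_\xi\Phi_n=(-\sigma)^{n+1}\,\Pf\Xi .\label{last}
\end{equation}
The Pfaffian is constant on $\Sigma$, since $\Xi$ is parallel.

\subsection{Even-dimensional case $(D=2n)$}\label{sec:even}

Here $\Phi=\Phi_1+\cdots+\Phi_n$ satisfies $(d-i_\xi)\Phi=0$. The localization theorem \cite{BV,AB} states that, for such a form,
\begin{equation}
\oint_\Sigma\Phi_1=\sum_Z\int_Z\frac{\Phi|_Z}{e_Z}\,.\label{loc}
\end{equation}
The sum runs over the components $Z$ of the zero set of $\xi$ in $\Sigma$, and $e_Z$ is the equivariant Euler form of the normal bundle of $Z$ in $\Sigma$.

Let $Z$ have codimension $2r$ in $\Sigma$. At a point of $Z$, the map $\Xi$ annihilates $X$ and $TZ$. By Eq.~(\ref{inv}), it also annihilates the invariant normals $u$ and $m$. Its rank is thus at most $2r$, and $\Phi_k=0$ there for $k>r$. For $k\leq r$, the degree $D-2k$ of $\Phi_k$ exceeds $\dim Z=D-2-2r$. Hence $\Phi|_Z=0$, and Eq.~(\ref{loc}) gives $J=0$.

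\subsection{Odd-dimensional case $(D=2n+1)$}

If $\Pf\Xi=0$, then $(d-i_\xi)\Phi=0$ again, and the argument of Section \ref{sec:even} applies without change.

Assume from now on that $\Pf\Xi\neq0$. Then $\Xi$ is invertible, so $\xi=\Xi X$ has no zeros. Let $\theta$ be any invariant one-form on $\Sigma$ with $\theta(\xi)=1$. It satisfies $i_\xi d\theta=0$, and every form $\omega$ of top degree equals $\theta\wedge i_\xi\omega$. Using Eq.~(\ref{descent}) and integrating by parts repeatedly,
\begin{equation}
\oint\Phi_1=\oint\theta\wedge d\Phi_2=\oint d\theta\wedge\Phi_2=\cdots=\oint\theta\wedge(d\theta)^{n-1}\,i_\xi\Phi_n .
\end{equation}
With Eq.~(\ref{last}), and restoring $\ell$, this becomes
\begin{equation}
J=\pm\frac{\ell^{2n-1}}{8\pi G\,(2n-2)!!}\;\Pf\Xi\oint_\Sigma\theta\wedge(d\theta)^{n-1}.\label{hol}
\end{equation}
The angular momentum is thus the product of a holonomy invariant and a Chern number of the circle action.

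The formula holds also for $n=1$, where the integral is $\pm2\pi$. For the BTZ black hole, $\Xi$ consists of two orthogonal boosts with parameters $r_\pm/\ell$, and we recover $|J|=r_+r_-/4G\ell$.

For $n\geq2$, we now construct a $\theta$ for which the integrand of Eq.~(\ref{hol}) vanishes. Generalized eigenspaces of $\Xi$ form parallel subbundles of $\cV$ that are invariant under the circle, and we use them for this purpose.

\medskip\noindent\emph{(i) Some eigenvalue has nonzero real part.} The spectrum is symmetric about zero. Let $E_+\neq0$ be the real subbundle belonging to the eigenvalues with positive real part. Give the flat line bundle $\det E_+$ an invariant norm, and let $s$ be a local unit section. It is unique up to sign, so $\cD s=\beta s$ defines a global invariant one-form $\beta$. Flatness gives $d\beta=0$, and Eq.~(\ref{inv}) gives $\beta(\xi)=\mathrm{tr}\,\Xi|_{E_+}$, a positive constant. A multiple of $\beta$ is the required $\theta$.

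\medskip
In the remaining cases, all eigenvalues are imaginary and nonzero. Write $\Xi=\Xi_s+\Xi_{\rm nil}$ for the Jordan decomposition. Then $\cV$ is an orthogonal sum of subbundles on which $\Xi_s^2=-a^2$, one for each frequency $a>0$. On each of them, $I=\Xi_s/a$ is a parallel orthogonal complex structure, so the number of negative directions is even. This is impossible for dS. For AdS, one summand $E$ contains both negative directions. Its complement $E^\perp$ is positive definite, and $\Xi_{\rm nil}$ vanishes there. Below, $a$ and $I$ refer to $E$.

\medskip\noindent\emph{(ii) Either $\Xi_{\rm nil}\neq0$, or $E$ has rank two.} In the first case, let $L$ be the image of the highest nonzero power of $\Xi_{\rm nil}$. It is totally null and $I$-invariant, and therefore has rank two. In the second case, let $L=E$. In both cases $L$ is a parallel plane on which $\Xi=aI$ and the metric is negative semidefinite.

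The Lorentzian space $X^\perp=TM$ contains no such plane, so $X$ is nowhere orthogonal to $L$. The conditions $\la X,s\ra=1$ and $\la X,Is\ra=0$ then determine a unique section $s$ of $L$, which is invariant and has no zeros. Write $\cD s=(\beta_1+\beta_2I)s$. Flatness gives $d\beta_2=0$, and Eq.~(\ref{inv}) gives $\beta_2(\xi)=a$. We take $\theta=\beta_2/a$.

\medskip\noindent\emph{(iii) $\Xi_{\rm nil}=0$ and $E$ has rank at least four.} Decompose $X=X_E+X_\perp$. If $X_\perp$ vanished at a point, we would have $g(\xi,\xi)=a^2\la X,X\ra<0$ there, which is impossible on a spacelike surface. So $Y=X_\perp/|X_\perp|$ is an invariant unit section of $E^\perp$. The invariant form
\begin{equation}
\theta=-\la\Xi^{-1}Y,\cD Y\ra
\end{equation}
satisfies $\theta(\xi)=\la Y,Y\ra=1$. In a local parallel frame, it is the pullback by $Y$ of a one-form on the unit sphere of $E^\perp$. That sphere has dimension at most $(2n+2)-4-1=2n-3$. The $(2n-1)$-form $\theta\wedge(d\theta)^{n-1}$ therefore vanishes identically.

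\medskip
In every case Eq.~(\ref{hol}) gives $J=0$, and Theorem 1 is proved. In cases (i) and (ii) we found $d\theta=0$. This kills the integrand only when $n\geq2$, which explains why three dimensions are exceptional.

\subsection{Vacuum angular momentum}

Together with Appendix \ref{app}, Theorem 1 has three consequences for $D\geq4$.

First, every locally AdS end has zero holographic angular momentum on an axisymmetric section. This holds for every invariant choice of boundary metric and every choice of covariant counterterms. The Kounterterm charge $q_{(0)}[\xi]$ of Ref.~\cite{GOP} vanishes as well.

Second, a solution of nonzero constant curvature has zero Noether angular momentum in any theory whose Lagrangian is built covariantly from the metric, the curvature and its derivatives. All Lovelock theories are included.

Third, consider any solution of Einstein AdS gravity with a conformally flat boundary. Its stress tensor is the vacuum stress tensor plus a multiple of the electric part of the Weyl tensor \cite{PS}. The first term carries no angular momentum, so $J$ equals the Ashtekar-Magnon-Das charge \cite{AD}. For spherical sections this was shown in Ref.~\cite{APV}. We now see that it holds for all topologies.

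\section{Energy of constant curvature black holes}

We call a locally AdS end stationary if its boundary contains a closed connected spacelike hypersurface $\Sigma$ and has a conformal Killing vector $\xi$ that is timelike along $\Sigma$. No axial symmetry is assumed. We shall prove the following.

\medskip\noindent\textbf{Theorem 2.} \emph{For $D\geq4$, every stationary locally AdS end is isometric, near $\Sigma$, to}
\begin{equation}
ds^2=-\left(k+\frac{r^2}{\ell^2}\right)(dt+\alpha)^2+\frac{dr^2}{k+r^2/\ell^2}+r^2\gamma_k ,\label{model}
\end{equation}
\emph{where $\gamma_k$ is a metric of constant curvature $k\in\{-1,0,1\}$ on $\Sigma$ and $\alpha$ is a closed one-form. If $k\leq0$, then $\xi$ is a constant multiple of $\partial_t$. If $k=1$, then $\alpha=0$, and $\xi$ is such a multiple plus a Killing vector of $\gamma_1$.}

\medskip
The static case is known, see e.g.\ Ref.~\cite{CS} for $D=4$. The local equations for stationary conformally flat metrics were studied in Ref.~\cite{GJ}, and they have many solutions that are not static. The content of the theorem is that a closed spacelike section excludes all of these, except for the rotating Einstein universe.

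\subsection{Stationary boundaries}

Rescale the boundary metric so that $h(\xi,\xi)=-1$. Then $\xi$ is a Killing vector, and near $\Sigma$
\begin{equation}
h=-(dt+A)^2+\gamma,\qquad \xi=\partial_t ,
\end{equation}
where $A$ is a globally defined one-form and $\gamma$ is a Riemannian metric on $\Sigma$. Extend $h$ to $N=\mathbb{R}\times\Sigma$, and let $\tilde N$ be the universal cover. The slices of constant $t$ in $N$ are compact and spacelike, so causal curves have bounded speed with respect to $\gamma$. Consequently, the causal curves between two given points of $\tilde N$ stay in a compact set.

A simply connected conformally flat manifold of dimension $D-1\geq3$ has an isometric immersion $X$ into the null cone of $\mathbb{R}^{2,D-1}$, unique up to $O(2,D-1)$. This is the standard developing map \cite{Kuiper}. By uniqueness, $\xi$ is represented by a constant antisymmetric matrix, $\xi=\Xi X$. Deck transformations are represented by elements of $O(2,D-1)$ that commute with $\Xi$. Define
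\begin{equation}
B=-\Xi^2,\qquad b(Y)=\la BY,Y\ra=\la\Xi Y,\Xi Y\ra .
\end{equation}
Then $X$ maps $\tilde N$ locally isometrically into the manifold
\begin{equation}
\cN=\{X:\ \la X,X\ra=0,\ b(X)=-1\},
\end{equation}
whose normal space at $X$ is spanned by $X$ and $BX$.

This map also preserves the Riemannian metric $h_{ij}+2\xi_i\xi_j$, which is complete on $\tilde N$. It is therefore a covering of a connected component $\cN_0$ of $\cN$. We identify $\cN_0$ with a component $U$ of the region $b<0$ in the space of null rays, $S^1\times S^{D-2}$.

The light rays through $X\in\cN_0$ are the circles $[\cos s\,X+\sin s\,Y]$, where $Y$ is null and tangent to $\cN$. Along them,
\begin{equation}
b(c_1X+c_2Y)=-c_1^2+c_2^2\,b(Y).\label{ray}
\end{equation}
We say that the ray is focusing if $b(Y)<0$. This is equivalent to the whole circle lying in $U$.

\subsection{Boundaries with a focusing ray}

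The first step adapts the idea behind Rossi Salvemini's theorem on conjugate points \cite{Rossi}.

Let $p\in\tilde N$ lie over a point $X$ with a focusing ray. The future null directions at $p$ form a sphere $S^{D-3}$, and the focusing ones form an open subset. Let $O$ be a connected component of this subset. For $Y\in O$, the arc $0\leq s\leq\pi$ lifts to a future-directed null curve from $p$ to a point over $[-X]$. The endpoint depends continuously on $Y$ and lies in a discrete set, so it is the same for all $Y\in O$.

These curves therefore stay in a compact subset of $\tilde N$. Their projections stay in a compact subset of $U$, and so does any limit of them. Hence $O$ is closed. Since $S^{D-3}$ is connected for $D\geq4$, every ray through $X$ is focusing.

The argument can now be repeated at any point of these rays. Any two points of $S^1\times S^{D-2}$ are joined by a broken light ray, so $U=S^1\times S^{D-2}$ and $\tilde N=\mathbb{R}\times S^{D-2}$. The universal cover of $\Sigma$ then has the homology of $S^{D-2}$, so it is compact, and $\pi_1(\Sigma)$ is finite.

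The matrices $e^{t\Xi}$ and those of the deck transformations preserve the compact set $\cN_0$, which spans $\mathbb{R}^{2,D-1}$. They generate a bounded group, which is conjugate to a subgroup of $O(2)\times O(D-1)$. Thus the flow and the deck group preserve a metric $-dT^2+d\Omega^2_{D-2}$ in the conformal class. They also preserve the time orientation, and so lie in $\mathbb{R}\times O(D-1)$. The finite deck group lies in the second factor. This is the case $k=1$ of Theorem 2.

\subsection{Boundaries without focusing rays}

Suppose now that $b(Y)\geq0$ for every null vector $Y$ tangent to $\cN_0$. The function
\begin{equation}
f=\frac{\la B^2X,X\ra}{\la BX,X\ra}
\end{equation}
on $U$ is invariant under the flow and the deck group. It descends to the compact manifold $\Sigma$, and is therefore bounded.

Consider $f$ on the interval $X+sY$, $s^2b(Y)<1$, which lies in $U$. The numerator is a polynomial of degree at most two in $s$, and the denominator is $-1+s^2b(Y)$. If $b(Y)>0$, boundedness forces the numerator to vanish at both zeros of the denominator. If $b(Y)=0$, it forces the numerator to be constant. In both cases $f$ is constant on the interval. Null vectors span the tangent space, so $f$ equals a constant $\lambda$ on $U$.

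A quadratic form that vanishes on an open part of the null cone is a multiple of the metric. Hence
\begin{equation}
B^2-\lambda B=\mu\label{quad}
\end{equation}
for some constant $\mu$. The vector $\zeta=\Xi(B-\lambda)X$ is tangent to $\cN$, and Eq.~(\ref{quad}) gives
\begin{equation}
\la\zeta,\xi\ra=0,\qquad\la\zeta,\zeta\ra=-\mu,\qquad B\zeta=\mu\,\xi,\qquad b(\xi)=-\lambda .\label{zeta}
\end{equation}
Since $\zeta$ is orthogonal to a timelike vector, $\mu\leq0$, with equality only if $\zeta=0$.

Assume that $\mu<0$. The span of $X$, $BX$, $\xi$ and $\zeta$ is invariant under $\Xi$ and has signature $(2,2)$. Its orthogonal complement is Euclidean, of dimension $D-3\geq1$. There $B$ has an eigenvalue $\nu\geq0$. From $\nu^2-\lambda\nu=\mu<0$ we get $\lambda>0$. The null vector $Y=\xi-\zeta/\sqrt{-\mu}$ then has
\begin{equation}
b(Y)=-\lambda-2\sqrt{-\mu}<0,
\end{equation}
contrary to our assumption. Therefore $\zeta=0$, which means that $B\xi=\lambda\xi$.

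We next use the Gauss equation for $\cN$. The second fundamental form $\Pi$ satisfies
\begin{equation*}
\la\Pi(v,w),X\ra=-h(v,w),\qquad \la\Pi(v,w),BX\ra=-\la Bv,w\ra .
\end{equation*}
The normal space has $\la X,X\ra=0$, $\la X,BX\ra=-1$ and $\la BX,BX\ra=-\lambda$. It follows that the Schouten tensor of $h$ is
\begin{equation}
P(v,w)=\frac{\lambda}{2}\,h(v,w)-\la Bv,w\ra .\label{P}
\end{equation}
In particular, $\xi$ is an eigenvector of the Ricci tensor. The part of the identity $\nabla^j\nabla_j\xi_i=-R_{ij}\xi^j$ orthogonal to $\xi$ then says that $dA$ is co-closed on $(\Sigma,\gamma)$. An exact and co-closed form on a closed manifold is zero. Thus $dA=0$, and $\xi$ is parallel.

Finally, let $v$ be a unit tangent vector orthogonal to $\xi$. Since $\xi$ is parallel, $\Xi v$ is orthogonal to all tangent vectors. It is also orthogonal to $X$ and $BX$, because $\Xi X=\xi$ and $\Xi BX=\lambda\xi$. So $\Xi v=0$ and $Bv=0$. By Eq.~(\ref{P}), $\gamma$ has constant curvature $\lambda$. Moreover, $0\leq b(\xi+v)=-\lambda$. A constant rescaling gives $k=0$ or $k=-1$.

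In all cases, the boundary is conformal to $-(dt+\alpha)^2+\gamma_k$ with $d\alpha=0$. For this metric, $P=\frac{k}{2}\left[(dt+\alpha)^2+\gamma_k\right]$. Substituting in Eq.~(\ref{FG}) and setting $r=(1-kz^2/4)/z$ gives Eq.~(\ref{model}). This proves Theorem 2.

\subsection{Charges of stationary ends}

The metric (\ref{model}) is locally that of the massless topological black hole, or of global AdS for $k=1$. In its natural conformal frame, the stress tensor is therefore the known one, with a constant energy density and no momentum density in the frame of $\partial_t$. The energy current is a constant multiple of $\partial_t$. Its flux is proportional to the volume of the orbit space $(\Sigma,\gamma_k)$ and does not depend on $\alpha$.

Taking the density from Refs.~\cite{EJM,GOP}, the total energy of every stationary end is
\begin{equation}
E=\left\{\begin{array}{ll}0, & D=2n,\\[4pt] \dfrac{\ell^{2n-2}}{8\pi G}\,(-k)^n\,\dfrac{(2n-1)!!^2}{(2n)!}\,\mathrm{Vol}(\Sigma,\gamma_k),\quad & D=2n+1 .\end{array}\right.\label{E}
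\end{equation}
No other Killing vector of this frame carries a charge. For $k=0$ the stress tensor vanishes, for $k=-1$ there are no other Killing vectors, and for $k=1$ the others are rotations of $\Sigma$.

In $D=2n+1\geq5$, the volume in Eq.~(\ref{E}) is a topological invariant when $k\neq0$. It is fixed by the order of $\pi_1(\Sigma)$ for $k=1$, and by Mostow rigidity for $k=-1$. There is thus no continuous mass parameter like that of the BTZ black hole.

\subsection{Static and rotating Ba\~nados black holes}

These solutions are not stationary in the above sense, but their charges can be found directly. The exterior is a quotient of
\begin{equation}
ds^2=d\rho^2+\sinh^2\!\rho\;ds^2_{dS_{D-2}}+\cosh^2\!\rho\;d\psi^2
\end{equation}
by $\exp(2\pi\xi)$, where $\xi=r_+\partial_\psi+\chi$ and $\chi\in so(1,D-2)$. The static solution has $\chi=0$, and the spinning one of Refs.~\cite{Banados,BGM} has a boost with parameter $r_-$. We allow any $\chi$.

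The boundary is locally $dS_{D-2}\times\mathbb{R}$. By symmetry, $T^i_j$ equals a constant $p_1$ on the first factor and a constant $p_2$ on the second. For $D=5$ it was computed in Ref.~\cite{Cai}, but we do not need its values. A Killing vector of the boundary has the form $\eta+c\,\partial_\psi$, with $\eta\in so(1,D-2)$ and $[\eta,\chi]=0$. Its current is $p_1\eta+p_2c\,\partial_\psi$.

Let $S=S^{D-3}$ be the waist of de Sitter space at $\psi=0$, and let $\Sigma$ be the closed section swept out by $S$ under the flow of $\xi$. The current is invariant under this flow, so its flux is
\begin{equation}
Q=\pm2\pi\oint_S\left(p_2\,c\;i_\chi\mathrm{vol}_{dS}-p_1\,r_+\;i_\eta\mathrm{vol}_{dS}\right).
\end{equation}
The component of a de Sitter Killing vector normal to $S$ is a linear function of the Cartesian coordinates of the sphere. Both terms integrate to zero, and hence $Q=0$ for every Killing vector.

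This is compatible with the nonzero density of Ref.~\cite{GOP}. The vector $\partial_t$ used there is a de Sitter boost, which points to the future on one hemisphere and to the past on the other. For $D=3$, the two hemispheres are the two points of $S^0$. They lie on different boundaries, and each has its own nonzero charge. For $D\geq4$, they belong to the same boundary and their contributions cancel.

\section{Discussion and conclusions}

We have shown that constant curvature is incompatible with angular momentum in $D\geq4$ when the cosmological constant is nonzero. In a vacuum spacetime this has a simple reading: if an axisymmetric surface has $J\neq0$, the Weyl tensor cannot vanish identically on it. No choice of interior, matter or identifications avoids this.

Reference \cite{GOP} suggested that holonomies might explain the vanishing of the charges. Equation (\ref{hol}) does so for the angular momentum. The Pfaffian that gives the BTZ spin is present in every odd dimension, but for $D\geq5$ it multiplies a Chern number that is zero whenever the Pfaffian is not.

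The restriction on the cosmological constant is necessary, as is the one on the dimension. The flat metric $-(dt+a\,d\phi)^2+dr^2+r^2d\phi^2+dy^2$ of a spinning string, with $y\sim y+L$, has spacelike tori at constant $t$ and $r>|a|$. They carry $|J|=|a|L/4G$.

Our results do not cover theories with Lorentz Chern-Simons terms or additional fields, such as the supergravity in which Ref.~\cite{Banados} assigns charges to CCBHs. Also, in odd dimensions the vacuum energy depends on the conformal frame through the Weyl anomaly, and Eq.~(\ref{E}) refers to the frame and scheme specified above. For Killing vectors that are neither axial nor timelike on a whole section, we have computed the odd-dimensional charge only for the ends (\ref{model}) and the Ba\~nados family.

\section*{Appendix}
\appendix

\section{Other definitions of angular momentum}\label{app}

\subsection*{Counterterms}

Let $\Sigma$ lie in an invariant timelike cutoff hypersurface with normal $m$ and extrinsic curvature $K_{ij}=-\nabla_im_j$. Since $\xi$ is orthogonal to $m$ along the hypersurface, $u^\mu m^\nu\nabla_\mu\xi_\nu=K_{ij}u^i\xi^j$. Also $u\cdot\xi=0$ on $\Sigma$. So $J$ is the flux of the Brown-York current $(K^{ij}-Kh^{ij})\xi_j/8\pi G$, where $h$ now denotes the induced metric.

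A covariant counterterm $L_{ct}$ adds nothing to this flux (compare Ref.~\cite{PS}). Take a thin invariant slab of the hypersurface between $\Sigma$ and a nearby invariant surface $\Sigma'$. Let $\varphi$ be an invariant function equal to $0$ near $\Sigma$ and to $1$ near $\Sigma'$. The variation $\delta h_{ij}=\mathcal{L}_{\varphi\xi}h_{ij}=2\,\partial_{(i}\varphi\,\xi_{j)}$ is supported inside the slab. Covariance gives
\begin{equation}
\int\sqrt{-h}\;T_{ct}^{ij}\,\partial_i\varphi\,\xi_j=\delta\!\int L_{ct}=\oint_{\Sigma'}i_\xi L_{ct}=0,
\end{equation}
because $\xi$ is tangent to $\Sigma'$. The current $T^{ij}_{ct}\xi_j$ is conserved, so the left-hand side is its flux up to sign. The renormalized angular momentum therefore equals $J$ at every cutoff.

\subsection*{Kounterterms}

Let $D=2n+1$ and $F=0$. Let $e^a$ be a frame of one-forms on the cutoff hypersurface, $K^a=K^a_be^b$, and let $\mathcal{R}^{ab}$ be the intrinsic curvature. The Gauss-Codazzi equations say that $\mathcal{R}^{ab}=K^aK^b-e^ae^b$ and that $K^a$ is covariantly closed. The vacuum charge $q_{(0)}[\xi]$ of Refs.~\cite{Olea,GOP} is a constant times
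\begin{equation}
\oint_\Sigma\int_0^1d\tau\,\tau\;\epsilon_{a_1a_2\cdots}\left(i_\xi K^{a_1}e^{a_2}+K^{a_1}i_\xi e^{a_2}\right)\left[\mathcal{R}-\tau^2(KK-ee)\right]^{n-1}.
\end{equation}
It is thus a linear combination of the integrals
\begin{equation}
\mathcal{A}_j=\oint\epsilon(i_\xi K,K^{j-1},e^{2n-j}),\qquad\mathcal{B}_j=\oint\epsilon(i_\xi e,K^j,e^{2n-j-1}),
\end{equation}
with $j=1,3,\ldots,2n-1$.

These integrals obey two relations. Because $\xi$ is tangent to $\Sigma$, the form $i_\xi\epsilon(K^j,e^{2n-j})$ vanishes on it. Because $\xi$ is a Killing vector, the covariant exterior derivative of $\nabla^a\xi^b$ is $\pm i_\xi\mathcal{R}^{ab}$, so $\epsilon(i_\xi\mathcal{R},K^j,e^{2n-j-2})$ is exact. Hence
\begin{equation}
j\mathcal{A}_j+(2n-j)\mathcal{B}_j=0,\qquad\mathcal{A}_{j+2}=\mathcal{B}_j\quad(j\leq2n-3).
\end{equation}
All of the integrals are then multiples of $\mathcal{A}_1\propto\oint K_{ij}u^i\xi^j\,dA$. Thus $q_{(0)}[\xi]$ is a multiple of $J$.

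\subsection*{General covariant theories}

By Ref.~\cite{IW}, the Noether charge of a Killing vector in a covariant metric theory is, up to an exact form, the dual of
\begin{equation}
W^{\mu\nu}{}_\alpha\,\xi^\alpha+E^{\mu\nu\alpha\beta}\,\nabla_\alpha\xi_\beta ,
\end{equation}
where $W$ and $E$ are local covariant functionals of the metric. In a region of constant curvature, they are invariant under local Lorentz transformations.

There is no invariant tensor of rank three for $D\geq4$, so $W=0$. The relevant part of $E$ is a constant multiple of $g^{\mu\alpha}g^{\nu\beta}-g^{\mu\beta}g^{\nu\alpha}$, plus a constant multiple of $\epsilon^{\mu\nu\alpha\beta}$ when $D=4$. The latter contributes an exact form. A boundary term in the action enters the Hamiltonian through its contraction with $\xi$, which vanishes on $\Sigma$. The angular momentum is therefore a constant multiple of Eq.~(\ref{J}).

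\end{document}
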